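\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A Keller--Osserman theorem for quasilinear systems]{A Keller--Osserman theorem for
quasilinear elliptic systems without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions, not assumed to be radial, of the system
\begin{equation*}
\left\{ \begin{aligned}
\Delta_p u &= f_1(|x|) \cdot g_1(v) \cdot |\nabla u|^{\alpha},\\
\Delta_p v &= f_2(|x|) \cdot g_2(v) \cdot g_3(|\nabla u|),
\end{aligned} \right.
\end{equation*}
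where $p>1$, $0\leq\alpha<p-1$ and $g_2$ has degree less than $p-1$. For arbitrary continuous
non-decreasing $g_1,g_3$, we prove a universal estimate in terms of one explicit integral, whose
convergence rules out entire solutions. Under a mild additional condition, entire solutions exist
if and only if this integral diverges. For nonlinearities of polynomial type in the sublinear
range, we show that the maxima of a positive entire solution over large spheres are comparable to
those of the explicit radial solution. We also obtain a Keller--Osserman theorem for
$\Delta_p u=f(v)$, $\Delta_q v=g(u)$. Neither convexity nor homogeneity of the nonlinearities is
required.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about solutions without any symmetry of the quasilinear elliptic system
\begin{equation} \label{sys}
\left\{ \begin{aligned}
\Delta_p u &= f_1(|x|) \cdot g_1(v) \cdot |\nabla u|^{\alpha} &\quad\mbox{ in } \Omega, \\
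\Delta_p v &= f_2(|x|) \cdot g_2(v) \cdot g_3(|\nabla u|) &\quad\mbox{ in } \Omega.
\end{aligned} \right.
\end{equation}
Here $\Delta_p u=\ddiv(|\nabla u|^{p-2}\nabla u)$ with $p>1$, the set $\Omega\subset\bR^n$ is open,
$n\geq 2$, and the functions $f_i,g_j$ are non-decreasing. We ask when there are entire solutions,
that is, solutions in $\Omega=\bR^n$. We also ask how fast these grow, and how large a solution can
be near the boundary of a general domain.

For a single equation, the first question is answered by the theorem of Keller \cite{K} and
Osserman \cite{O}. If $g$ is positive and non-decreasing, then $\Delta u=g(u)$ has a positive entire
solution exactly when
\begin{equation} \label{KO}
\int_1^\infty \frac{dt}{\sqrt{t\,g(t)}}=\infty.
\end{equation}
The proof compares a given solution with a radial one, and this step has no direct analogue for
systems. For systems with pure powers and no gradient terms, universal estimates were nevertheless
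found by Bidaut-V\'eron and Grillot \cite{BG} using spherical means. Bidaut-V\'eron,
Garc\'ia-Huidobro and Yarur \cite{BGY} extended them to quasilinear operators by means of integral
estimates and weak Harnack inequalities.

Gradient systems of the form \eqref{sys} go back to D\'iaz, Lazzo and Schmidt \cite{DLS}, who were
led to
\begin{equation} \label{sysDLS}
\Delta u=v, \qquad \Delta v=|\nabla u|^2
\end{equation}
by a model of buoyancy-driven flow with viscous heating. The radial theory is now well developed.
Singh \cite{S} found the optimal integral condition for $\Delta u=v^m$, $\Delta v=g(|\nabla u|)$,
and quasilinear versions are due to Filippucci and Vinti \cite{FV} and to Devine \cite{D1}. Ghergu,
Giacomoni and Singh \cite{GGS} classified the radial solutions for pure powers, and their blow-up
rates were computed in \cite{BGW}. For nonlinearities of polynomial type in the sublinear range,
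Devine and Karageorgis \cite{DK} proved that the positive radial entire solutions are asymptotic to
an explicit pair $(C_\lambda|x|^\lambda,C_\mu|x|^\mu)$, and that the corresponding quotients
converge monotonically.

Much less is known without symmetry. The first results appear to be those of a recent paper by
Devine \cite{D2}. He treats semilinear systems of inequalities whose nonlinearities are convex, and
he gives a sufficient condition for nonexistence which is sharp for a wide class of systems. We know
of no such result for \eqref{sys} when $p\neq2$, or when the nonlinearities are merely monotone. The
difficulty is that $|\nabla u|$ obeys no maximum principle, and that $v$ and $|\nabla u|$ may be
large on different sets.

Our first aim is to find the analogue of \eqref{KO} for the system \eqref{sys}. We assume that
\begin{itemize}
\item[(A1)]
the functions $f_i,g_j\colon[0,\infty)\to[0,\infty)$ are continuous and non-decreasing, and they do
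not vanish in $(0,\infty)$;
\item[(A2)]
$0\leq\alpha<p-1$, and $g_2(s)/s^\beta$ is non-increasing for some $0\leq\beta<p-1$.
\end{itemize}
Solutions are pairs $u,v\in C^1(\Omega)$ which satisfy \eqref{sys} in the sense of distributions. For
\emph{subsolutions}, both equality signs are replaced by $\geq$. We call a solution or subsolution
\emph{proper} if $v>0$ and $u$ is not constant on any ball. The latter condition is automatic when
$\alpha=0$. When $\alpha>0$, it removes solutions such as pairs of constants, and it corresponds to
the convention of the radial theory \cite{GGS}. No sign condition is imposed on $u$ unless stated.

Throughout the paper, we write
\begin{equation*}
a=p-1-\alpha, \qquad b=p-1-\beta, \qquad \phi(t)=\frac{t^{p-1}}{g_2(t)}, \qquad
d(x)=\dist(x,\partial\Omega).
\end{equation*}
Note that $\phi(t)/t^b$ is non-decreasing and $\phi(t)/t^{p-1}$ is non-increasing. For $t>0$, define
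$\omega(t)>0$ and $\tau(t)>0$ by
\begin{equation} \label{tau}
\omega^a=\tau\, g_1(t), \qquad \phi(t)=\tau^p\, g_3(\omega).
\end{equation}
These relations say that both equations in \eqref{sys} are balanced when $v$ has size $t$, the
gradient of $u$ has size $\omega$, and both vary over the length $\tau$. Eliminating $\tau$ gives
\begin{equation} \label{omega}
\omega^{ap}\,g_3(\omega)=\phi(t)\,g_1(t)^p,
\end{equation}
so $\omega$ is well defined and is an increasing homeomorphism of $(0,\infty)$. The role of
\eqref{KO} is played by the Stieltjes integral
\begin{equation} \label{L}
L(s)=\int_s^\infty \tau(t)\left(\frac{dt}{t}+\frac{d\omega(t)}{\omega(t)}\right), \qquad s>0.
\end{equation}

One more assumption is needed, but only to construct solutions. We say that $g$ is of \emph{upper
type} if $g(s)/s^k$ is eventually non-increasing for some $k>0$, and of \emph{lower type} if
$g(s)/s^k$ is eventually non-decreasing for some $k>0$. The assumption is that
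\begin{itemize}
\item[(A3)]
$g_1,g_3$ are both of upper type, or both of lower type, or one of them is of both types.
\end{itemize}
It holds if $g_1,g_3$ are convex and non-constant. It also holds if one of them is a positive power,
whatever the other one may be.

\begin{theorem} \label{Main1}
Assume (A1)--(A2).
\begin{itemize}
\item[(a)]
If $f_1(|x|),f_2(|x|)\geq f_*>0$ in $\Omega$, then every proper subsolution of \eqref{sys} satisfies
\begin{equation} \label{univ}
d(x)\leq C\,L\bigl(c\,v(x)\bigr) \quad\text{for all $x\in\Omega$,}
\end{equation}
where $C,c>0$ depend only on $n,p,\alpha,\beta,f_*$.
\item[(b)]
If $L(1)<\infty$, then \eqref{sys} has no proper entire subsolution.
\item[(c)]
If $L(1)=\infty$ and (A3) holds, then \eqref{sys} has a proper entire solution which is positive
and radial.
\end{itemize}
\end{theorem}

Under (A1)--(A3), proper entire solutions thus exist if and only if $L(1)=\infty$. For example, let
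$g_2(s)=s^\beta$ and $g_j(s)=s^{k_j}\log^{\sigma_j}(e+s)$ for $j=1,3$, with $k_j>0$, $\sigma_j\geq0$
and $k_1k_3=ab$. Then they exist if and only if $k_3\sigma_1+a\sigma_3\leq ap+k_3$. In Theorem
\ref{NoGrad}, we prove the corresponding result for systems without gradient terms.

Our second aim is to determine what remains of the asymptotics of \cite{DK,GGS} when the solution is
not radial. As in \cite{DK}, we take $f_i(r)=c_ir^{m_i}$ with $c_i>0$, $m_i\geq0$, and we assume that
\begin{itemize}
\item[(A4)]
each $g_j(s)/s^{k_j}$ is non-increasing and tends to $1$ as $s\to\infty$, where $k_1,k_3>0$ and
$k_2=\beta$.
\end{itemize}
Let $\delta=ab-k_1k_3$. When $\delta>0$, the exponents of the radial profile are
\begin{equation} \label{exps}
\lambda=1+\frac{b(1+m_1)+k_1(p+m_2)}{\delta}, \qquad \mu=\frac{a(p+m_2)+k_3(1+m_1)}{\delta}.
\end{equation}

\begin{theorem} \label{Main2}
Assume (A1), (A2), (A4), and let $f_i(r)=c_ir^{m_i}$.
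\begin{itemize}
\item[(a)]
The system \eqref{sys} has a proper entire solution if and only if $\delta\geq0$.
\item[(b)]
If $\delta>0$, there is a constant $C$, depending only on the system, such that every proper entire
solution with $u>0$ satisfies
\begin{equation} \label{growth}
C^{-1}r^\lambda\leq\max_{|x|=r}u\leq Cr^\lambda, \qquad C^{-1}r^\mu\leq\max_{|x|=r}v\leq Cr^\mu
\end{equation}
for all sufficiently large $r$.
\item[(c)]
If $\delta<0$, $m_1=m_2=0$ and $g_j(s)=s^{k_j}$, then every proper solution in $\Omega$ satisfies
\begin{equation} \label{rates}
v(x)\leq C\,d(x)^{-(ap+k_3)/|\delta|}, \qquad |\nabla u(x)|\leq C\,d(x)^{-(b+pk_1)/|\delta|},
\end{equation}
where $C$ is independent of the solution and of $\Omega$.
\end{itemize}
\end{theorem}

The maxima in \eqref{growth} cannot be replaced by pointwise values. Indeed, when $m_1=m_2=0$ and
$n\geq3$, a radial solution in $\bR^{n-1}$ is a solution in $\bR^n$ that is constant along lines.
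The exponents in \eqref{rates} are attained by powers of $x_n$ in a half-space. For \eqref{sysDLS},
the estimates read $v\leq Cd^{-4}$ and $|\nabla u|\leq Cd^{-3}$.

\begin{remark}
Under (A1)--(A3), a proper entire subsolution exists only if a radial one does. Theorem \ref{Break}
shows that this is false without (A3). It is also false at the endpoint $\alpha=\beta=p-1$ of (A2),
even for solutions. To see this, consider
\begin{equation*}
\Delta u=v|\nabla u|, \qquad \Delta v=v|\nabla u|,
\end{equation*}
which has no non-constant positive radial solution by \cite[Lemma 2.2]{DK}. The equation
$v''=v(1+v')$ has a saddle at the origin of the phase plane. One branch of the stable manifold
satisfies $v>0$ and $-1<v'<0$, so it is defined on all of $\bR$. The function $u=v(x_1)+x_1$ then
satisfies $u'>0$ and $u''=vu'$. In particular, $u'$ decays exponentially at $-\infty$. After adding
a constant to $u$, we obtain a positive proper entire solution.
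\end{remark}

Our proof follows a chain of points along which either $v$ or the slope of $u$ keeps doubling, and
$L$ bounds the length of this chain. Arguments of this kind are familiar from the growth lemmas of
Landis \cite{La} and the doubling lemma of \cite{PQS}. To make them work for \eqref{sys}, we measure
the slope of $u$ by the increments of its maxima over concentric balls. Unlike $|\nabla u|$, this
quantity can be transferred from one scale to another. We then show that a quantity which fails to
grow is large on almost all of a smaller ball, and that this forces the other quantity to be large.
The last step is a nondegeneracy property of the kind used in free boundary problems \cite{AP}.

Section \ref{Sec2} contains these facts, which concern a single $p$-subharmonic function. We build
the chain in Section \ref{Sec3}. In Section \ref{Sec4}, we complete the proof of Theorem
\ref{Main1}, treat systems without gradient terms, and give the counterexample mentioned above.
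Theorem \ref{Main2} is proved in Section \ref{Sec5}.

\section{Growth and nondegeneracy of subsolutions} \label{Sec2}

We call $w\in C\cap W^{1,p}_{\rm loc}$ \emph{$p$-subharmonic} if $\Delta_pw\geq0$, in which case
$\Delta_pw$ is a Radon measure. Such functions satisfy the maximum and comparison principles. Each
truncation $(w-t)_+$ is $p$-subharmonic, and its measure agrees with $\Delta_pw$ in the open set
$\{w>t\}$. If $w$ is $p$-subharmonic and $0\leq w\leq1$ in $B_1$, then the Caccioppoli inequality and
the local maximum estimate \cite[Chapter 3]{HKM} give
\begin{equation} \label{basic}
\int_{B_{3/4}}|\nabla w|^p\,dx+(\Delta_pw)(B_{3/4})\leq C, \qquad
\max_{\oB_{1/2}}w^p\leq C\int_{B_{3/4}}w^p\,dx
\end{equation}
with $C=C(n,p)$. We also use the following case of a theorem of Boccardo and Murat \cite{BM}. If a
sequence $w_j$ is bounded in $W^{1,p}$ of a ball, and the measures $\Delta_pw_j$ have bounded mass,
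then $w_j$ and $\nabla w_j$ converge almost everywhere along a subsequence.

We say that a measurable set $E$ \emph{$\ep$-fills} a ball $B$ if $|B\setminus E|\leq\ep|B|$. In the
lemmas below, the functions are assumed to be defined near the closure of every ball that appears.

\begin{lemma}[Filling] \label{Fill}
Let $\kappa>0$. Suppose $w$ is $p$-subharmonic and $0\leq w\leq1$ in $B_1$, with
$\max_{\oB_{1/2}}w\geq\kappa$. Either let $z=w$, or assume that $w=0$ in $B_{1/4}$ and let
$z=|\nabla w|$.
\begin{itemize}
\item[(a)]
There exists $\eta=\eta(n,p,\kappa)>0$ such that $|\{z\geq2\eta\}\cap B_{3/4}|\geq\eta$.
\item[(b)]
For each $\ep>0$, there exists $\sigma=\sigma(n,p,\kappa,\ep)>0$ such that $\{z\geq\eta\}$
$\ep$-fills some ball $B\subset B_{3/4}$ of radius at least $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $w^p\leq w$, the second estimate in \eqref{basic} bounds $\int_{B_{3/4}}w$ from below. If $w$
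vanishes in $B_{1/4}$, the Poincar\'e inequality bounds $\int_{B_{3/4}}|\nabla w|$ from below as well.
In both cases, $\int_{B_{3/4}}z^p\leq C$. H\"older's inequality therefore gives
\begin{equation*}
c(n,p,\kappa)\leq\int_{B_{3/4}}z\,dx\leq2\eta|B_1|+C\,|\{z\geq2\eta\}\cap B_{3/4}|^{1-1/p},
\end{equation*}
and (a) follows when $\eta$ is small.

If (b) fails, there are admissible functions $w_j$ such that $\{z_j\geq\eta\}$ does not $\ep$-fill
any ball in $B_{3/4}$ of radius at least $1/j$. By \eqref{basic} and \cite{BM}, we may assume that
$z_j\to z_\infty$ almost everywhere in $B_{3/4}$. Part (a) implies $|\{z_\infty\geq2\eta\}|\geq\eta$.
By the Lebesgue density theorem, this set $(\ep/2)$-fills some ball $B\subset B_{3/4}$. Then
$\{z_j\geq\eta\}$ $\ep$-fills the fixed ball $B$ for all large $j$, which is a contradiction.
\end{proof}

For a $p$-subharmonic function $u$, we define its \emph{slope} at the point $x$ and the scale $r$ by
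\begin{equation*}
\Lambda(x,r)=\frac{M(x,r)-M(x,r/2)}{r}, \qquad\text{where } M(x,r)=\max_{\oB_r(x)}u.
\end{equation*}
This is continuous in $x$. If $u\in C^1$, then $\Lambda(x,r)\leq\max_{\oB_r(x)}|\nabla u|$, and
$\Lambda(x,r)\to\frac12|\nabla u(x)|$ as $r\to0$.

\begin{lemma}[Change of scale] \label{Scale}
Let $u$ be $p$-subharmonic and let $\theta=2^{(1-n)/(p-1)}$.
\begin{itemize}
\item[(a)]
If $0<s\leq r$, there is a ball $B_s(y)\subset B_r(x)$ such that
$\Lambda(y,s)\geq\frac12\Lambda(x,r)$.
\item[(b)]
One has $\Lambda(x,2r)\geq\theta\Lambda(x,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
The interval $[r/2,r]$ is a union of at most $2r/s$ intervals of length $s/2$. One of them, say
$[t,t+s/2]$, satisfies
\begin{equation*}
M(x,t+s/2)-M(x,t)\geq\tfrac12\,s\,\Lambda(x,r).
\end{equation*}
By the maximum principle, $M(x,t+s/2)$ is attained at a point $x+(t+s/2)e$ with $|e|=1$. Let
$y=x+(t-s/2)e$, and note that $t\geq s/2$. The ball $\oB_s(y)$ contains the maximum point and lies in
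$\oB_{t+s/2}(x)$, while $\oB_{s/2}(y)\subset\oB_t(x)$. This proves (a).

For (b), let $H'(\rho)=\rho^{(1-n)/(p-1)}$, so that $H(|\cdot-x|)$ is $p$-harmonic away from $x$.
Comparison in the annulus $B_{2r}(x)\setminus\oB_{r/2}(x)$ gives the three spheres inequality
\begin{equation*}
\frac{M(x,2r)-M(x,r)}{H(2r)-H(r)}\geq\frac{M(x,r)-M(x,r/2)}{H(r)-H(r/2)}.
\end{equation*}
The first denominator is $2\theta$ times the second, and (b) follows.
\end{proof}

\begin{lemma}[Growth or filling] \label{Alt}
Given $\ep>0$ and $K\geq1$, there exists $\gamma=\gamma(n,p,\ep,K)$ in $(0,1)$ with the following
properties. Let $u,v$ be $p$-subharmonic with $v\geq0$, and let $V,W>0$.
\begin{itemize}
\item[(a)]
If $v(x)\geq V$ and $v\leq2V$ in $B_r(x)$, then $\{v\geq\gamma V\}$ $\ep$-fills a ball of radius at
least $\gamma r$ contained in $B_r(x)$.
\item[(b)]
If $\Lambda(x,r)\geq W$ and $\Lambda(x,2r)\leq KW$, then $\{|\nabla u|\geq\gamma W\}$ $\ep$-fills a
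ball of radius at least $\gamma r$ contained in $B_{2r}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{Fill}(b) to $w(\xi)=v(x+r\xi)/(2V)$ with $z=w$. For (b), consider
\begin{equation*}
w(\xi)=\frac{\bigl(u(x+2r\xi)-M(x,r)+rW\bigr)_+}{(2K+1)\,rW}.
\end{equation*}
The first hypothesis gives $w=0$ in $B_{1/4}$, and the second gives $w\leq1$ in $B_1$. The maximum of
$w$ over $\oB_{1/2}$ is $1/(2K+1)$. Thus, Lemma \ref{Fill}(b) applies with $z=|\nabla w|$.
\end{proof}

The next lemma is the reason for our assumption (A2).

\begin{lemma}[Nondegeneracy] \label{Nondeg}
Let $0\leq\alpha,\beta<p-1$. There exist $\ep,c_0>0$, depending only on $n,p,\alpha,\beta$, with the
following properties. Let $h\geq0$ be continuous, and suppose that $\{h\geq G\}$ $\ep$-fills a ball
$B$ of radius $r$, where $G>0$.
\begin{itemize}
\item[(a)]
If $v\in C^1$ is positive and $\Delta_pv\geq hv^\beta$, then $\max_{\oB}v^b\geq c_0r^pG$. When
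$\beta=0$, it is enough that $v\geq0$.
\item[(b)]
If $h>0$ in $\oB$, if $u\in C^1$ is not constant on any ball, and if
$\Delta_pu\geq h|\nabla u|^\alpha$, then there is a ball $B_{r/2}(y)\subset B$ such that
$\Lambda(y,r/2)^a\geq c_0rG$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $B=B_r$. The maximal function of the indicator of $B\cap\{h<G\}$ exceeds
$\sqrt\ep$ on a set of measure at most $C\sqrt\ep\,|B|$. For small $\ep$, there is thus a point
$y\in B_{r/2}$ such that
\begin{equation} \label{dens}
\{h\geq G\} \text{ $\sqrt\ep$-fills } B_s(y) \quad\text{for all $0<s\leq r/2$.}
\end{equation}

To prove (a), let $V(s)=\max_{\oB_s(y)}v$ and $m=\inf_{0<s\leq r/2}s^{-p/b}V(s)$. We have $m>0$
because $v(y)>0$. Choose $s$ with $V(s)\leq2ms^{p/b}$, and let $w(\xi)=v(y+s\xi)/V(s)$. Since
$V(s/2)\geq m(s/2)^{p/b}$, Lemma \ref{Fill}(a) applies with $z=w$ and $\kappa=2^{-1-p/b}$. If
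$\sqrt\ep\,|B_1|\leq\eta/2$, then \eqref{dens} shows that the inequalities $w\geq2\eta$ and
$h(y+s\xi)\geq G$ hold together on a subset of $B_{3/4}$ of measure at least $\eta/2$. As
$\Delta_pw\geq s^pV(s)^{-b}h(y+s\xi)w^\beta$, we obtain from \eqref{basic} that
\begin{equation*}
(2m)^{-b}\,G\,(2\eta)^\beta\cdot\frac\eta2\leq(\Delta_pw)(B_{3/4})\leq C.
\end{equation*}
Hence $m^b\geq cG$, and $V(r/2)^b\geq cG(r/2)^p$. When $\beta=0$ and $v\geq0$, the assertion follows
directly from the bound on the measure in \eqref{basic}, applied to $v(r\xi)/\max_{\oB}v$.

To prove (b), let $m(y)=\inf_{0<s\leq r/2}s^{-1/a}\Lambda(y,s)$ for $y\in B_{r/2}$. We claim that,
for any $G>0$ and any such $y$,
\begin{equation} \label{claim}
\text{\eqref{dens} and $m(y)>0$ together imply $m(y)^a\geq cG$.}
\end{equation}
Write $m=m(y)$, choose $s$ with $\Lambda(y,s)\leq2ms^{1/a}$, and let $D=m(s/2)^{1+1/a}$. Then
\begin{equation*}
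M(y,s/2)-M(y,s/4)\geq D, \qquad M(y,s)-M(y,s/2)\leq2^{2+1/a}D.
\end{equation*}
With $\kappa=(1+2^{2+1/a})^{-1}$, the function
\begin{equation*}
w(\xi)=\frac\kappa D\,\bigl(u(y+s\xi)-M(y,s/2)+D\bigr)_+
\end{equation*}
therefore satisfies the hypotheses of Lemma \ref{Fill} with $z=|\nabla w|$. In the set $\{w>0\}$,
\begin{equation*}
\Delta_pw\geq(\kappa/D)^a\,s^{1+a}\,h(y+s\xi)\,|\nabla w|^\alpha
\geq(\kappa/m)^a\,h(y+s\xi)\,|\nabla w|^\alpha.
\end{equation*}
This set contains $\{|\nabla w|\geq2\eta\}$ up to a null set. If $\sqrt\ep\,|B_1|\leq\eta/2$, we find
as before that $(\kappa/m)^aG(2\eta)^\alpha\eta/2\leq C$. This proves \eqref{claim}.

It remains to show that $m(y)>0$ for every $y\in B_{r/2}$. If $\nabla u(y)\neq0$, then $\Lambda(y,s)$
is bounded away from zero for small $s$, hence for all $s\leq r/2$ by Lemma \ref{Scale}(b). Thus
$m(y)>0$. Condition \eqref{dens} holds at every $y$ when $G$ is replaced by $G_0=\min_{\oB}h>0$, so
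\eqref{claim} gives
\begin{equation*}
\Lambda(y,s)^a\geq cG_0s \quad\text{for all $0<s\leq r/2$}
\end{equation*}
whenever $\nabla u(y)\neq0$. Such points are dense, and $\Lambda(\cdot,s)$ is continuous, so this
bound holds for every $y\in B_{r/2}$. We can now apply \eqref{claim} with the original $G$ at the
point chosen in \eqref{dens}. This gives $\Lambda(y,r/2)^a\geq cGr/2$.
\end{proof}

\section{Universal estimates for general quasilinear systems} \label{Sec3}

In this section, we assume (A1)--(A2) and $f_1,f_2\geq f_*>0$ in $\Omega$, and we fix a proper
subsolution $(u,v)$ of \eqref{sys}. Both components are $p$-subharmonic, and $\Lambda$ denotes the
slope of $u$.

The constants are chosen in the following order. Take $\ep,c_0$ from Lemma \ref{Nondeg}, fix an
integer $N\geq a$, and let $K=4\theta^{-N}$. Then take $\gamma$ from Lemma \ref{Alt}. Finally, fix
$A$ so large that
\begin{equation} \label{A}
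\tfrac12(c_0f_*A)^{1/a}\geq1/\gamma, \qquad c_0f_*(\gamma A)^p\geq(2/\gamma)^{p-1},
\end{equation}
and let $C_0=(2/\gamma+2^{N+1})A$. All of these depend only on $n,p,\alpha,\beta,f_*$.

We say that a point $x$ \emph{has level} $t>0$ if at least one of the inequalities
\begin{equation} \label{level}
v(x)\geq t/\gamma, \qquad \Lambda\bigl(x,A\tau(t)\bigr)\geq\omega(t)/\gamma
\end{equation}
holds. The second one includes the requirement that $\oB_{A\tau(t)}(x)\subset\Omega$.

\begin{lemma}[Propagation] \label{Prop}
Suppose that $x$ has level $t$ and that $\oB_{C_0\tau(t)}(x)\subset\Omega$. Then this ball contains a
point of level $t'$, where either $t'=2t$ or $\omega(t')=2\omega(t)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(t)$, $\omega=\omega(t)$ and $\rho=A\tau$. Suppose first that $v(x)\geq t/\gamma$.
If $v>2t/\gamma$ somewhere in $B_{2\rho/\gamma}(x)$, we have found a point of level $2t$. Otherwise,
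Lemma \ref{Alt}(a) shows that $\{v\geq t\}$ $\ep$-fills a ball $B\subset B_{2\rho/\gamma}(x)$ of
radius $r\geq2\rho$. We apply Lemma \ref{Nondeg}(b) with $h=f_1g_1(v)$ and $G=f_*g_1(t)$. In view of
\eqref{tau}, this gives a ball $B_{r/2}(y_0)\subset B$ with
\begin{equation*}
\Lambda(y_0,r/2)^a\geq c_0f_*A\,\tau g_1(t)=c_0f_*A\,\omega^a.
\end{equation*}
By Lemma \ref{Scale}(a) and \eqref{A}, there is then a point $y$ such that
\begin{equation} \label{second}
|y-x|\leq2\rho/\gamma, \qquad \Lambda(y,\rho)\geq\omega/\gamma.
\end{equation}
If $x$ satisfies the second inequality in \eqref{level} instead, then \eqref{second} holds with
$y=x$. We may thus assume \eqref{second}, and we distinguish two cases.

Suppose that $\Lambda(y,2\rho)>K\omega/\gamma$. Lemma \ref{Scale}(b) then gives
$\Lambda(y,2^{N+1}\rho)\geq4\omega/\gamma$. Define $t'>t$ by $\omega(t')=2\omega$. Since $g_1$ is
non-decreasing, the first relation in \eqref{tau} shows that
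\begin{equation*}
A\tau(t')\leq2^a\rho\leq2^{N+1}\rho.
\end{equation*}
Lemma \ref{Scale}(a) now provides $y'\in B_{2^{N+1}\rho}(y)$ with
$\Lambda(y',A\tau(t'))\geq2\omega/\gamma$. This point has level $t'$.

Suppose instead that $\Lambda(y,2\rho)\leq K\omega/\gamma$. By Lemma \ref{Alt}(b), the set
$\{|\nabla u|\geq\omega\}$ $\ep$-fills a ball $B\subset B_{2\rho}(y)$ of radius at least
$\gamma\rho$. Let $V=\max_{\oB}v$. By (A2), we have $g_2(v)v^{-\beta}\geq g_2(V)V^{-\beta}$ in $B$.
We may therefore apply Lemma \ref{Nondeg}(a) with
\begin{equation*}
h=f_2\,g_2(v)\,v^{-\beta}g_3(|\nabla u|), \qquad G=f_*\,g_2(V)\,V^{-\beta}g_3(\omega).
\end{equation*}
Using \eqref{tau} and \eqref{A}, we obtain
\begin{equation*}
\phi(V)\geq c_0f_*(\gamma A)^p\,\tau^pg_3(\omega)\geq(2/\gamma)^{p-1}\phi(t)\geq\phi(2t/\gamma).
\end{equation*}
As $\phi$ is increasing, $V\geq2t/\gamma$, and so $\oB$ contains a point of level $2t$.
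\end{proof}

\begin{theorem}[Universal estimate] \label{UE}
There is a constant $C=C(n,p,\alpha,\beta,f_*)$ such that $d(x)\leq CL(t/2)$ whenever $x$ has level
$t$.
\end{theorem}

\begin{proof}
Let $Z(s)=s\,\omega(s)$, so that $L$ is the integral of $\tau$ against $d\log Z$. Consider any finite
or infinite sequence with $t_0=t$ and $Z(t_{j+1})\geq2Z(t_j)$. The intervals
\begin{equation*}
I_j=\{s: Z(t_j)/2<Z(s)\leq Z(t_j)\}
\end{equation*}
are disjoint and lie in $(t/2,\infty)$. For $s\in I_j$, we have $s\leq t_j$ and
$\omega(s)\geq\omega(t_j)/2$, so $\tau(s)\geq2^{-a}\tau(t_j)$ by \eqref{tau}. Each $I_j$ has measure
$\log2$ with respect to $d\log Z$. Consequently,
\begin{equation} \label{sum}
C_0\sum_j\tau(t_j)\leq R:=\frac{2^aC_0}{\log2}\,L(t/2).
\end{equation}

Suppose that $d(x)>R$. Starting from $x_0=x$, Lemma \ref{Prop} produces points $x_j$ of level $t_j$
with
\begin{equation*}
|x_{j+1}-x_j|\leq C_0\tau(t_j), \qquad Z(t_{j+1})\geq2Z(t_j).
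\end{equation*}
The process never stops, because \eqref{sum} keeps each ball $\oB_{C_0\tau(t_j)}(x_j)$ inside the
compact set $\oB_R(x)\subset\Omega$. Hence $t_j\to\infty$ and $\omega(t_j)\to\infty$. On the other
hand, $v$ and $|\nabla u|$ are bounded on $\oB_R(x)$. This contradicts \eqref{level} for large $j$.
\end{proof}

\section{Entire solutions of general quasilinear systems} \label{Sec4}

We now show that the integral \eqref{L} also governs existence.

\begin{theorem}[Existence] \label{Exist}
Assume (A1)--(A3) and $L(1)=\infty$. Then \eqref{sys} has a positive radial entire solution with
$u'(r)>0$ for all $r>0$.
\end{theorem}

\begin{proof}
Let $w=u'$ and $\nu=(n-1)a/(p-1)$. As in \cite{DK,GGS}, we obtain a radial solution with
$u(0)=v(0)=1$ by solving
\begin{equation} \label{rad}
w(r)^a=\frac{a\,r^{-\nu}}{p-1}\int_0^rs^\nu f_1\,g_1(v)\,ds, \qquad
v'(r)^{p-1}=r^{1-n}\int_0^rs^{n-1}f_2\,g_2(v)\,g_3(w)\,ds.
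\end{equation}
Schauder's theorem, applied in the set $\{1\leq v\leq2\}\subset C[0,r_0]$, gives a solution for small
$r_0$. Peano's theorem extends it as long as $v$ remains bounded. The function $v$ is increasing, and
the substitution $s=r\sigma$ in \eqref{rad} shows that $w$ is increasing too. We assume that
$v(r)\to\infty$ as $r\to R<\infty$, and we prove that $L(1)<\infty$.

On $(0,R)$, the equations \eqref{rad} give $(w^a)'\leq Cg_1(v)$ and $((v')^{p-1})'\leq Cg_2(v)g_3(w)$.
Multiplying the second inequality by $v'$ and integrating, we get $(v')^p\leq Cv\,g_2(v)g_3(w)$. Thus,
\begin{equation} \label{logs}
\frac{v'}{v}\leq C\left(\frac{g_3(w)}{\phi(v)}\right)^{1/p}, \qquad
\frac{w'}{w}\leq C\,\frac{g_1(v)}{w^a}.
\end{equation}
The function $\ell=\max\{v,\omega^{-1}(w)\}$ is an increasing homeomorphism of $(0,R)$ onto
$(1,\infty)$. Where $\ell=v$, we have $w\leq\omega(\ell)$, so \eqref{logs} and \eqref{tau} give
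$\tau(\ell)\,v'/v\leq C$. Where $\ell>v$, we have $w=\omega(\ell)$, so they give
$\tau(\ell)\,w'/w\leq C$. Let $S_1,S_2$ be the images of these two sets under $\ell$. With
$\xi=\log t$ and $\zeta=\log\omega(t)$, define a measure on $(1,\infty)$ by
\begin{equation*}
dm=\mathbf 1_{S_1}\,d\xi+\mathbf 1_{S_2}\,d\zeta.
\end{equation*}
Changing variables in each of the two sets, we conclude that
\begin{equation} \label{dm}
\int_1^\infty\tau\,dm\leq CR<\infty.
\end{equation}
Any signed measure that is bounded above by both $C\,d\xi$ and $C\,d\zeta$ is bounded above by
$C\,dm$. Moreover, \eqref{tau} gives
\begin{equation} \label{logtau}
\log\tau=a\zeta-\log g_1(t)=\frac1p\bigl(\log\phi(t)-\log g_3(\omega)\bigr),
\end{equation}
where $b\,d\xi\leq d\log\phi\leq(p-1)\,d\xi$. In particular, $\tau$ is continuous and locally of
bounded variation, with $d\log\tau\leq a\,d\zeta$ and $d\log\tau\leq d\xi$. In what follows, we work
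on $(t_0,\infty)$ for a large $t_0$, and $k$ is the exponent in the definition of the relevant type.

By (A3), either $g_3$ is of upper type or $g_1$ is of lower type. In the first case, \eqref{omega}
gives $b\,d\xi\leq(ap+k)\,d\zeta$, and so $d\xi\leq C\,dm$. In the second case, $d\log\tau+k\,d\xi$ is
bounded above by both $a\,d\zeta$ and $(1+k)\,d\xi$, hence by $C\,dm$. Multiplying by $\tau$ and
integrating gives
\begin{equation*}
k\int_{t_0}^T\tau\,d\xi\leq\tau(t_0)+C\int_{t_0}^T\tau\,dm \quad\text{for all $T>t_0$.}
\end{equation*}
In both cases, $\int_1^\infty\tau\,d\xi<\infty$ by \eqref{dm}.

By (A3) again, either $g_1$ is of upper type or $g_3$ is of lower type. In the first case,
\eqref{omega} gives $ap\,d\zeta\leq(p-1+pk)\,d\xi$, and so $d\zeta\leq C\,dm$. In the second case,
$d\log\tau+(k/p)\,d\zeta$ is bounded above by both $d\xi$ and $(a+k/p)\,d\zeta$. As before, both cases
lead to $\int_1^\infty\tau\,d\zeta<\infty$. Hence $L(1)<\infty$.
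\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Every point $x$ has level $\gamma v(x)$, so part (a) follows from Theorem \ref{UE}. Part (c) is
Theorem \ref{Exist}. For part (b), suppose $(u,v)$ is a proper entire subsolution. By the maximum
principle, each sphere $|x|=r$ contains a point where $v\geq v(0)$. Applying part (a) in
$\{|x|>1\}$, we obtain $r-1\leq CL(cv(0))$ for all $r>1$. Therefore $L(cv(0))=\infty$, which is
equivalent to $L(1)=\infty$.
\end{proof}

The same argument applies to the system without gradient terms
\begin{equation} \label{sys0}
\Delta_pu=g_1(v), \qquad \Delta_qv=g_3(u),
\end{equation}
where $p,q>1$. For this system, we replace \eqref{tau} by
\begin{equation} \label{tau0}
\omega^{p-1}=\tau^pg_1(t), \qquad t^{q-1}=\tau^qg_3(\omega).
\end{equation}
Then $\omega^{1-1/p}g_3(\omega)^{1/q}=t^{1-1/q}g_1(t)^{1/p}$, so $\omega$ is again an increasing
homeomorphism, and we define $L$ by \eqref{L}. If $p=q=2$ and $g_1=g_3=g$, then $\omega(t)=t$ and
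$L(1)$ is twice the integral in \eqref{KO}.

\begin{theorem}[Systems without gradient terms] \label{NoGrad}
Let $g_1,g_3$ satisfy (A1). There exist $C,\gamma>0$, depending only on $n,p,q$, such that every
non-negative subsolution of \eqref{sys0} in $\Omega$ satisfies $d(x)\leq CL(t/2)$ whenever
\begin{equation} \label{level0}
v(x)\geq t/\gamma \qquad\text{or}\qquad u(x)\geq\omega(t)/\gamma.
\end{equation}
In particular, if $L(1)<\infty$, there is no non-negative entire subsolution with $(u,v)\not\equiv(0,0)$.
If $L(1)=\infty$ and (A3) holds, there is a positive radial entire solution.
\end{theorem}

\begin{proof}
Choose $\ep,c_0,\gamma$ so that Lemma \ref{Alt}(a), and Lemma \ref{Nondeg}(a) with $\beta=0$, hold
for both exponents $p,q$. Define levels by \eqref{level0}. Suppose that $v(x)\geq t/\gamma$, and
consider the ball of radius $A\tau(t)/\gamma$ around $x$. Either $v$ exceeds $2t/\gamma$ in this ball,
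or $\{v\geq t\}$ $\ep$-fills a smaller ball $B$ of radius at least $A\tau(t)$. In the latter case,
\begin{equation*}
\max_{\oB}u^{p-1}\geq c_0A^p\tau(t)^pg_1(t)=c_0A^p\omega(t)^{p-1}\geq\bigl(2\omega(t)/\gamma\bigr)^{p-1}
\end{equation*}
if $A$ is large. The case $u(x)\geq\omega(t)/\gamma$ is symmetric, so the conclusion of Lemma
\ref{Prop} holds with $C_0=A/\gamma$. The proof of Theorem \ref{UE} now applies with $a$ replaced by
$1-1/p$.

For existence, take a radial solution with $u(0)=v(0)=1$. The computation leading to \eqref{logs}
gives $v'/v\leq C(g_3(u)/v^{q-1})^{1/q}$ and $u'/u\leq C(g_1(v)/u^{p-1})^{1/p}$. If the solution blows
up at a finite radius, we obtain \eqref{dm} on a half-line from $\ell=\max\{v,\omega^{-1}(u)\}$. The
identity \eqref{logtau} becomes
\begin{equation*}
\log\tau=\Bigl(1-\frac1p\Bigr)\zeta-\frac1p\log g_1(t)=\Bigl(1-\frac1q\Bigr)\xi-\frac1q\log g_3(\omega).
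\end{equation*}
Only the values of the positive coefficients have changed, so the last two paragraphs of the proof of
Theorem \ref{Exist} give $L(1)<\infty$.
\end{proof}

Finally, we show that without (A3) the radial theory does not decide whether entire subsolutions
exist.

\begin{theorem}[Symmetry breaking] \label{Break}
For each $n\geq2$, there exist $g_1,g_3$ satisfying (A1) such that
\begin{equation} \label{ineq}
\Delta u\geq g_1(v), \qquad \Delta v\geq g_3(|\nabla u|), \qquad v>0
\end{equation}
has a smooth solution in $\bR^n$, but no radial solution in $\bR^n$.
\end{theorem}

\begin{proof}
We construct the solution in $\bR^2=\mathbb C$ and then regard it as a function on $\bR^n$. There is
a non-constant entire function $E$ which tends to zero at infinity outside the half-strip
$\{\operatorname{Re}z>0,\ |\operatorname{Im}z|<\pi\}$; see \cite[Part III, Problems 158--160]{PS}.
The preimage of this half-strip under $z\mapsto z^3$ has finite area. Let $F(z)=E(z^3)$ and
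\begin{equation*}
v(z)=|F(z)|^2+|F(z+z_0)|^2.
\end{equation*}
For all but countably many $z_0$, we have $v>0$ and $\Delta v>0$ everywhere. The area of $\{v>t\}$ is
finite for every $t>0$, and it tends to zero as $t\to\infty$.

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
\begin{equation*}
g_1(t)=\sum_{j\geq1}\bigl(\ep_j\,\chi(jt)+\chi(t/t_j)\bigr),
\end{equation*}
where $\ep_j>0$ tends to zero and $t_j$ tends to infinity so fast that $\sum\ep_j<\infty$ and
$g_1(v)\in L^1\cap L^3(\bR^2)$. Then $g_1$ satisfies (A1) and is unbounded. The function
\begin{equation*}
u(z)=\frac1{2\pi}\int_{\bR^2}\log\frac{|z-y|}{1+|y|}\;g_1(v(y))\,dy
\end{equation*}
is smooth and satisfies $\Delta u=g_1(v)$. Its gradient is the convolution of
$g_1(v)\in L^{3/2}\cap L^3$ with a kernel in $L^{3/2}+L^3$, so it tends to zero at infinity. Hence
\begin{equation*}
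\psi(s)=\inf\{\Delta v(z):|\nabla u(z)|\geq s\}
\end{equation*}
is non-decreasing, positive for $s>0$, and infinite for large $s$. Every $g_3\leq\psi$ with $g_3(0)=0$
makes $(u,v)$ a solution of \eqref{ineq}. Choose $V_j\to\infty$ with $g_1(V_j)\geq n4^j$. We can then
choose such a function $g_3$ which satisfies (A1) and $g_3(2^j)\geq n4^jV_{j+1}$ for all large $j$.

Now let $(u,v)$ be any radial entire solution of \eqref{ineq}. Then $v$ is non-decreasing. Given
$\rho,h>0$, integration of the first inequality shows that $u'\geq hg_1(v(\rho))/n$ on
$[\rho+h,\infty)$. Integrating the second inequality twice, we get
\begin{equation*}
v(\rho+3h)\geq\frac{h^2}{n}\,g_3\left(\frac hn\,g_1(v(\rho))\right).
\end{equation*}
Thus $v$ is unbounded. With $h=2^{-j}$ and $j$ large, we also see that $v(\rho)\geq V_j$ implies
$v(\rho+3\cdot2^{-j})\geq V_{j+1}$. Then $v$ is unbounded on a bounded interval, which is impossible.
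\end{proof}

\section{Proof of Theorem \ref{Main2}} \label{Sec5}

By (A4), both $g_1$ and $g_3$ are of upper type, so (A3) holds. As $t\to\infty$, it follows from
\eqref{tau} and \eqref{omega} that
\begin{equation} \label{power}
\omega(t)\sim t^{(b+pk_1)/(ap+k_3)}, \qquad \tau(t)\sim t^{\delta/(ap+k_3)}.
\end{equation}
If $\delta\geq0$, then $\int_1^\infty\tau\,dt/t=\infty$. If $\delta<0$, then $\tau$ is comparable to
a negative power of $t\omega(t)$, so $L(1)<\infty$. Part (a) is now a consequence of Theorem
\ref{Main1}.

Next, we record the form that \eqref{univ} takes for pure powers. Suppose $(u,v)$ is proper and
\begin{equation*}
\Delta_pu\geq C_1v^k|\nabla u|^\alpha, \qquad \Delta_pv\geq C_2v^{k_2}|\nabla u|^{k_3}
\qquad\text{in $B_\rho(x)$,}
\end{equation*}
where $C_1,C_2>0$ and $D=kk_3-ab>0$. Multiplying $v$ by $(C_1^{k_3}C_2^a)^{1/D}$, and $u$ by a
suitable constant, reduces both coefficients to $1$. In that case, $L(t)$ is a multiple of
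$t^{-D/(ap+k_3)}$. Hence \eqref{univ} gives
\begin{equation} \label{KOpow}
v(x)^D\leq C\,C_1^{-k_3}C_2^{-a}\rho^{-(ap+k_3)}.
\end{equation}

With $k=k_1$, this is the first estimate of part (c). For the second, we may assume by scaling that
$d(x)=1$, so that $v\leq C$ in $B_{1/2}(x)$. Fix $t$ so large that $\rho=A\tau(t)\leq1/2$ and that
the bound in Theorem \ref{UE} is less than $1$. Then $x$ does not have level $t$, so
$\Lambda(x,\rho)\leq C$. The function $z=M(x,\rho)-u$ is non-negative in $B_\rho(x)$, its minimum over
$\oB_{\rho/2}(x)$ is at most $C$, and
\begin{equation*}
|\Delta_pz|\leq C|\nabla z|^\alpha\leq C(1+|\nabla z|^{p-1}).
\end{equation*}
Serrin's Harnack inequality \cite{Se} gives $z\leq C$ in $B_{\rho/2}(x)$. The interior gradient
estimate for bounded solutions \cite{Di,T} then gives $|\nabla u(x)|\leq C$. This proves (c).

We turn to part (b), beginning with the lower bound for $V(r)=\max_{\oB_r}v$. Choose $k$ so that
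$kk_3-ab=\delta$, which means $(k-k_1)k_3=2\delta$. By (A4), we have $g_j(s)\geq s^{k_j}$, and so
$g_1(v)\geq V(r)^{k_1-k}v^k$ in $B_r$. If $|x|=r/2$, then \eqref{KOpow} applies in $B_{r/4}(x)$ with
\begin{equation*}
C_1=c_1(r/4)^{m_1}V(r)^{k_1-k}, \qquad C_2=c_2(r/4)^{m_2}.
\end{equation*}
By \eqref{exps} and the maximum principle, the result is $V(r/2)\leq CV(r)^2r^{-\mu}$. In other words,
$Q(r)=r^{-\mu}V(r)$ satisfies $Q(r/2)\leq C_*Q(r)^2$. If $Q(r)\leq1/C_*$ for some $r$, then
$Q(2^{-j}r)\leq1/C_*$ for all $j$, which forces $v(0)=0$. Therefore,
\begin{equation} \label{lowv}
V(r)\geq r^\mu/C_* \quad\text{for all $r>0$.}
\end{equation}

For the remaining bounds, we use the equations rather than the inequalities. If $z\geq0$ and
$|\Delta_pz|\leq H^{p-1}$ in $B_{2\rho}(x)$ for a constant $H$, then \cite{Di,Se,T}
\begin{equation} \label{HG}
\sup_{B_\rho(x)}z\leq C\Bigl(\inf_{B_\rho(x)}z+\rho^{\frac{p}{p-1}}H\Bigr), \qquad
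|\nabla z(x)|\leq C\Bigl(\rho^{-1}\sup_{B_\rho(x)}z+\rho^{\frac1{p-1}}H\Bigr).
\end{equation}
Let $1\leq s<t\leq4$. Every point of $\oB_s$ is joined to the origin by a chain of at most
$C(1+|\log(t-s)|)$ overlapping balls whose doubles lie in $B_t$. If $z\geq0$ and
$|\Delta_pz|\leq H^{p-1}$ in $B_t$, we deduce that
\begin{equation} \label{chain}
\max_{\oB_s}\,(z+|\nabla z|)\leq C(t-s)^{-\kappa}\bigl(z(0)+H\bigr)
\end{equation}
for some $\kappa=\kappa(n,p)$.

Consider $u_r(x)=r^{-\lambda}u(rx)$ and $v_r(x)=r^{-\mu}v(rx)$, where $r\geq1$ is so large that
$u_r(0),v_r(0)\leq1$. The exponents \eqref{exps} satisfy
\begin{equation} \label{rel}
k_1\mu+\alpha(\lambda-1)=(p-1)(\lambda-1)-1-m_1, \qquad k_2\mu+k_3(\lambda-1)=(p-1)\mu-p-m_2.
\end{equation}
Since $g_j(s)\leq C(1+s)^{k_j}$, it follows that, in $B_4$,
\begin{equation} \label{resc}
0\leq\Delta_pu_r\leq C(1+v_r)^{k_1}|\nabla u_r|^\alpha, \qquad
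0\leq\Delta_pv_r\leq C(1+v_r)^{k_2}\bigl(r^{1-\lambda}+|\nabla u_r|\bigr)^{k_3}.
\end{equation}
Let $Y(s)$ be the maximum of $1+v_r^{1/\mu}+|\nabla u_r|^{1/(\lambda-1)}$ over $\oB_s$. We apply
\eqref{chain} to $u_r$ and $v_r$, and we use \eqref{rel} and \eqref{resc}. This gives
\begin{equation*}
Y(s)\leq C(t-s)^{-\kappa'}\,Y(t)^\vartheta \qquad\text{for $1\leq s<t\leq4$,}
\end{equation*}
where $\kappa'>0$ and $0<\vartheta<1$ depend only on the exponents and on $n$. As in the bootstrap
argument of \cite{BG}, we iterate along $s_j=4-2^{-j}$ and find that
\begin{equation*}
\log Y(3)\leq C\sum_{j<J}(1+j)\vartheta^j+\vartheta^J\log Y(4)
\end{equation*}
for every $J$. Letting $J\to\infty$ gives $Y(3)\leq C$. Thus $v_r$, $|\nabla u_r|$ and $u_r$ are
bounded in $B_3$ by a constant which depends only on the system. This proves both upper bounds in
\eqref{growth}.

It remains to bound $u$ from below. Let $W=\max_{\oB_2}|\nabla u_r|$. Combining \eqref{lowv},
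\eqref{chain} and \eqref{resc}, we get
\begin{equation*}
1/C_*\leq\max_{\oB_1}v_r\leq Cv_r(0)+C\bigl(r^{1-\lambda}+W\bigr)^{k_3/(p-1)}.
\end{equation*}
Since $v_r(0)$ and $r^{1-\lambda}$ tend to zero, we have $W\geq c$ for all large $r$. The second
estimate in \eqref{HG} now gives
\begin{equation*}
c\leq C\rho^{-1}\max_{\oB_3}u_r+C\rho^{1/(p-1)} \qquad\text{for all $0<\rho\leq1/2$.}
\end{equation*}
Fixing a small $\rho$, we conclude that $\max_{\oB_{3r}}u\geq c'r^\lambda$ for all large $r$. Maxima
over balls are attained on their boundary spheres, so \eqref{growth} follows. \qed

\end{document}
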